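\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, hyperref, times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\begin{document}

\title{A short proof of the rational Thurston-Bennequin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Li and Wu that bounds the classical invariants of a rationally null-homologous Legendrian knot by the $\tau$ invariant of the contact class. The main step is a straight-line homotopy between two explicit vector fields on an open book.
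\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a null-homologous Legendrian knot in a tight contact 3-manifold, the inequality of Bennequin \cite{b} and Eliashberg \cite{e} bounds $tb+rot$ by $2g-1$, where $g$ is the genus of a Seifert surface. Plamenevskaya \cite{p} replaced $g$ by the invariant $\tau$ in the standard 3-sphere. Hedden \cite{h} did the same in every contact manifold whose Ozsv\'ath-Szab\'o invariant $c(\xi)$ \cite{OSzContact} is nonzero.

Baker and Etnyre \cite{be} extended the classical invariants and the genus bound to rationally null-homologous knots. The corresponding extension of Hedden's inequality is due to Li and Wu, and it is the result we reprove here. Definitions and conventions are fixed in Sections~\ref{sec:tau} and~\ref{sec:transverse}.

\begin{theorem}[{\cite[Theorem 1.1]{lw}}]\label{thm:main}
Let $(Y,\xi)$ be a closed contact 3-manifold with $c(\xi)\neq0$ in $\HF(-Y,\mathfrak{s}_\xi)$, and let $K\subset Y$ be a rationally null-homologous knot with rational Seifert surface $F$. Every Legendrian representative $L$ of $K$ satisfies
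$$tb_{\Q}(L)+rot_{\Q}(L;F)\leq 2\tau^{\ast}_{c(\xi)}(Y,K,F)-1.$$
\end{theorem}

Two approaches are known. The proof in \cite{lw} combines the large surgery formula with the naturality of $c(\xi)$ under Legendrian surgery. This gives a bound that is weaker by $2$, and the loss is recovered from three connected sum formulas and a parity argument.

The second approach uses the Legendrian invariant of Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{loss}. It is represented by a single generator that also represents $c(\xi)$, so all the work lies in finding the Alexander grading of that generator. Ozsv\'ath and Stipsicz \cite[Theorem 4.1]{ost} found it for null-homologous knots. They build a two-chain from the monodromy, prove that its Euler measure is $rot$ and that one of its boundary coefficients is $tb$, and evaluate the grading from these data. For links in rational homology spheres, see Cavallo \cite{c} and Alfieri and Cavallo \cite[Section 4]{ac}. Li, Wan and Zhou \cite[Section 3]{lwz} point out that the lemmas of \cite{ost} can be adapted to knots of any order in a rational homology sphere.

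We keep the idea of using one generator, but we do away with this computation. Both the Alexander grading and $tb_\Q+rot_\Q$ are given by relative Euler numbers. We write down the two vector fields involved and observe that the segment joining them never vanishes. No surgery, connected sum, periodic domain or Legendrian Floer invariant is needed. The homotopy does not involve $F$, so the order of $K$ and the first Betti number of $Y$ play no role.

Beyond the definitions, we quote two theorems about open books: a transverse knot can be made a binding component \cite{bev}, and $c(\xi)$ is represented by the generator of Honda, Kazez and Mati\'c \cite{hkm}. Our doubly pointed diagram is the one-strand case of the braid diagram of Baldwin, Vela-Vick and V\'ertesi \cite{bvv}. In the absence of a knot, Huang and Ramos \cite[Section 3]{hr} compared the vector field of this generator with a Reeb field, using the Pontryagin-Thom construction. What we add is the explicit homotopy relative to the knot in Lemma~\ref{lem:segment}.

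Section~\ref{sec:tau} recalls the Alexander grading and $\tau^*$. Section~\ref{sec:transverse} replaces $L$ by a transverse knot that meets each page of an open book once. Section~\ref{sec:bound} proves Theorem~\ref{thm:main}, and Section~\ref{sec:example} gives an example.

\section{Alexander gradings and $\tau$ invariants}\label{sec:tau}

Floer groups have coefficients in $\Z/2\Z$. Let $K\subset Y$ be an oriented knot of order $q$ in $H_1(Y;\Z)$, with right-handed meridian $\mu$. We view a rational Seifert surface $F$ as an oriented surface properly embedded in the complement of a thin tubular neighborhood $N$ of $K$, with $\partial F$ homologous to $qK$ in $N$. Thus $\mu\cdot F=q$. Write $T=-K$ for the knot with the opposite orientation.

Suppose $u$ is a nowhere zero vector field on $Y$ that is positively tangent to $T$. The radial direction of $N$ gives a nonzero section of the oriented plane bundle $u^\perp$ over $\partial N$. Let
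$$e(u,F)\in\Z$$
be the Euler number of $u^\perp|_F$ relative to this section. Equivalently, it is the winding number of the section along $\partial F$ in a trivialization of $u^\perp|_F$. It is unchanged by homotopies of $u$ through such fields, and by modifications of $u$ in balls disjoint from $T$.

We recall the Alexander grading from \cite[Section 2.4]{OSzRational} and \cite[Section 2]{r}. Let $(\Sigma,\balpha,\bbeta,w,z)$ be a doubly pointed diagram for $K$, given by a Morse function with an upward gradient-like field $v$. Here $\Sigma$ is oriented as the boundary of the lower handlebody $U_\alpha$. If $\gamma_w$ and $\gamma_z$ are the flow lines through the basepoints, then
$$K=\gamma_w-\gamma_z,\qquad T=\gamma_z-\gamma_w.$$
Given a generator $\x$, modify $v$ in small balls around $\gamma_w$ and around the flow lines through the points of $\x$, so as to get a nowhere zero field $u_\x$ positively tangent to $T$. Around $\gamma_w$ one uses a fixed \emph{local model}, while in the other balls any modification will do. The field $u_\x$ represents the relative Spin$^c$ structure $\mathfrak{s}_{w,z}(\x)$, whose Chern class takes the value $e(u_\x,F)$ on $F$. The Alexander grading is
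\begin{equation}\label{eq:alex}
A_F(\x)=\frac{1}{2q}\,e(u_\x,F)+\kappa.
\end{equation}
The constant $\kappa$ is universal. It is determined by the symmetry of the grading, which requires $A_F=0$ on the sole generator of the standard diagram of the unknot in $S^3$.

Any local model can be used in \eqref{eq:alex}, as long as $\kappa$ is normalized in this way. Indeed, a change of model adds $m\,\mathrm{PD}[\mu]$ to $\mathfrak{s}_{w,z}(\x)$, where the integer $m$ depends only on the two models \cite[Section 2.4]{OSzRational}. So it adds the same constant $m$ to $e(u_\x,F)/2q$ for all $Y$, $K$, $F$ and $\x$.\footnote{The constant is written as $-\frac12$ in \cite{lw} and as $+\frac12$ in \cite{hl,r}; all three use the symmetric grading. We orient $K$ as in \cite{hl} and in \cite{r}, whose surgery formula is the one used in \cite{lw}. In \cite{OSzRational} the oriented knot of the diagram is $T$. Naming the orientations that way changes the sign of $rot_\Q$ in Theorem~\ref{thm:main}.}

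The generators with $A_F\leq a$ span a subcomplex $\mathcal{F}_a$ of $\CF(Y,\mathfrak{s})$. The diagram $(-\Sigma,\balpha,\bbeta,w)$ gives the dual complex $\CF(-Y,\mathfrak{s})$, under the pairing in which the generators are orthonormal. For a nonzero class $c\in\HF(-Y,\mathfrak{s})$, the invariant of \cite{h,lw} is
$$\tau^*_c(Y,K,F)=\min\{a\mid \langle c,[\zeta]\rangle\neq0\text{ for some cycle }\zeta\in\mathcal{F}_a\}.$$

\begin{lemma}\label{lem:generator}
If $c\neq0$ is represented by a single generator $\x$, then $A_F(\x)\leq\tau^*_c(Y,K,F)$.
\end{lemma}

\begin{proof}
A cycle $\zeta\in\mathcal{F}_a$ with $\langle\x,\zeta\rangle\neq0$ has $\x$ as one of its terms, so $A_F(\x)\leq a$.
\end{proof}

\section{Transverse knots and open books}\label{sec:transverse}

Let $L$ be a Legendrian representative of $K$. By definition \cite{be}, $q\cdot tb_\Q(L)=\ell\cdot F$, where $\ell$ is the contact longitude, and $q\cdot rot_\Q(L;F)$ is the winding number of the tangent vector of $L$ along $\partial F$ in a trivialization of $\xi|_F$.

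If $T=-K$ is positively transverse to $\xi$, choose a vector field $R$ that is positively transverse to $\xi$ and tangent to $T$, so that $R^\perp\cong\xi$. We put
$$sl_\Q(T)=\frac1q\,e(R,F).$$
This is the rational self-linking number of $T$ with respect to its rational Seifert surface $-F$. It is invariant under transverse isotopy. The next lemma is the usual push-off formula \cite{be}; we include the proof to fix the signs.

\begin{lemma}\label{lem:pushoff}
There is a positive transverse knot $T$ isotopic to $-L$ with
$$sl_\Q(T)=tb_\Q(L)+rot_\Q(L;F).$$
\end{lemma}

\begin{proof}
Let $\sigma$ be a nonzero section of $\xi$ near $L$ that is nowhere tangent to $L$. A small push along one of $\pm\sigma$ turns $-L$ into a positive transverse knot $T$. Since $\sigma$ is homotopic in $\xi$ to the tangent vector of $L$, it winds $q\cdot rot_\Q(L;F)$ times along $\partial F$. Since $\sigma$ defines the longitude $\ell$ and $[\partial F]=q[\ell]-q\cdot tb_\Q(L)[\mu]$, the radial section makes $q\cdot tb_\Q(L)$ further turns in the direction of $-\mu$. This is the positive direction in $\xi$, because $-\mu$ is the right-handed meridian of $T$.
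\end{proof}

An open book \emph{supports} $\xi$ if some Reeb field of $\xi$ is positively tangent to the binding $B$ and positively transverse to the interiors of the pages \cite{g}. Given the page $S$ and monodromy $\phi$, we write
$$Y=S\times[0,2\pi]/\!\sim,$$
where $(p,2\pi)\sim(\phi(p),0)$ for all $p$, and $(p,t)\sim(p,t')$ for $p\in\partial S$. Let $S_t=S\times\{t\}$. Near each component of $B=\partial S$ we have coordinates $(s,re^{it})\in S^1\times D^2$, with $\partial_s$ orienting $B$.

\begin{theorem}[\cite{bev}; see also \cite{ch}]\label{thm:binding}
Every positive transverse knot in a closed contact 3-manifold is transversely isotopic to a binding component of a supporting open book.
\end{theorem}

Apply this to $T$. The curves $t\mapsto(t,\varepsilon e^{it})$ converge in $C^1$ to the binding component as $\varepsilon\to0$, so for small $\varepsilon\geq0$ they form a transverse isotopy. For $\varepsilon>0$ they meet each page once, positively and transversely. Replace $T$ by one of these curves. Identify the pages by a flow that is rotation in $t$ near $B$, and whose orbits near $T$ are parallel copies of $T$. Then
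\begin{equation}\label{eq:braid}
T=\{p_0\}\times[0,2\pi],\qquad \phi=\mathrm{id}\ \text{ near }\ \partial S\cup\{p_0\},
\end{equation}
for an interior point $p_0$ of $S$.

Call a vector field $R$ \emph{adapted} if it is positively tangent to $B$ and to $T$, and $dt(R)>0$ on $Y\setminus B$.

\begin{lemma}\label{lem:adapted}
Every adapted field $R$ satisfies $e(R,F)=q\cdot sl_\Q(T)$.
\end{lemma}

\begin{proof}
Adapted fields are nowhere zero and form a convex set, so it is enough to find one that is positively transverse to $\xi$. Take the Reeb field above and interpolate it with $\partial_t$ in a small neighborhood of $T$.
\end{proof}

Finally, let $a_1,\dots,a_n$ be disjoint properly embedded arcs that cut $S$ into a disk. Let $b_i$ be obtained from $a_i$ by a small isotopy that moves its endpoints in the positive direction of $\partial S$, so that $b_i$ meets $a_i$ transversely in a single point $p_i$. Set $\Sigma=S_0\cup-S_\pi$ and
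\begin{equation}\label{eq:diagram}
\alpha_i=\partial(b_i\times[\pi,2\pi]),\qquad \beta_i=\partial(a_i\times[0,\pi]),\qquad \x=\{(p_i,\pi)\}_{i=1}^n.
\end{equation}
Place $w$ on $S_\pi$, outside the thin strips between the $a_i$ and the $b_i$.

\begin{theorem}[{\cite[Section 3.1, Theorem 3.1]{hkm}}]\label{thm:hkm}
The diagram $(-\Sigma,\balpha,\bbeta,w)$ for $-Y$ is weakly admissible, and $\x$ is a cycle in it representing $c(\xi)$.
\end{theorem}

In the notation of \cite{hkm}, this same diagram is called $(\Sigma,\beta,\alpha,z)$.

\section{A proof of the bound}\label{sec:bound}

Suppose $T$ is as in \eqref{eq:braid}. Choose a Morse function $h:S\to[0,1]$ with $h^{-1}(0)=\partial S$, whose critical points are a maximum at $p_0$ and saddles $p_1,\dots,p_n$ on a single level. We choose $h$ and a metric on $S$ so that:
\begin{itemize}
\item near $\partial S$, the metric is $ds^2+dr^2$ and $h=r$;
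\item in oriented coordinates centered at $p_0$, the metric is Euclidean and $h(p)=1-|p|^2$.
\end{itemize}
The descending arcs $a_1,\dots,a_n$ of the saddles cut $S$ into a disk containing $p_0$. Let $X$ be $\nabla h$ rotated clockwise through a right angle, so that $X=\partial_s$ near $\partial S$. Define
\begin{equation}\label{eq:fields}
f=h\sin t,\qquad v=\sin t\,\nabla h+\frac{\cos t}{h}\,\partial_t,\qquad R=X+\partial_t.
\end{equation}

Near $B$, the function $f=r\sin t$ is a Cartesian coordinate on $D^2$, and $v$ is its Euclidean gradient. So these formulas are smooth on $Y$ except along the support of $\phi$ in $S_0$, where $v$ is a positive multiple of $\partial_t$ from both sides. Take a cutoff function $\rho$ that equals $1$ near this set and is supported in $\{\cos t>0\}\setminus(B\cup T)$. Replace $v$ by $(1-\rho)v+\rho\,\partial_t$ and $R$ by $(1-\rho)R+\rho\,\partial_t$. Both fields are now smooth, and $R$ is adapted. The function $f$ still increases along $v$, and we smooth it along the flow lines without changing its zero set $\Sigma$.

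Thus $v$ is gradient-like for the Morse function $f$, and $U_\alpha=S\times[\pi,2\pi]$. The critical points $(p_i,\frac{3\pi}2)$ and $(p_i,\frac\pi2)$ have indices $0$ and $3$ if $i=0$, and indices $1$ and $2$ otherwise. They are joined by the flow line
$$\gamma_i=\{p_i\}\times[\tfrac\pi2,\tfrac{3\pi}2],$$
along which $t$ decreases. With $w=(p_0,\pi)$ and $z=(p_0,0)$, we have $\gamma_w=\gamma_0$ and $T=\gamma_z-\gamma_w$.

Choose disjoint thin balls $D_i$ around the $\gamma_i$ for $0\leq i\leq n$. Let $\psi\geq0$ be a function supported in their interiors, with $\psi>1/h$ on each $\gamma_i$.

\begin{lemma}\label{lem:segment}
Every vector field on the segment from $v+\psi R$ to $R$ is nowhere zero and positively tangent to $T$.
\end{lemma}

\begin{proof}
This holds for $R$, and the other fields on the segment are positive multiples of fields $v+cR$, where $c$ is a function with $c\geq\psi$. Along $T$ and along each $\gamma_i$, such a field equals $(h^{-1}\cos t+c)\,\partial_t$, which is a positive multiple of $\partial_t$. Along $B$ it is nonzero because $v$ and $R$ are linearly independent. Where $\cos t>0$, it is nonzero because $dt$ is positive on it.

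At every remaining point we have $\nabla h\neq0$ and
$$v+cR=\sin t\,\nabla h+c\,X+\Big(\frac{\cos t}{h}+c\Big)\partial_t.$$
The vectors $\nabla h$, $X$, $\partial_t$ form a basis there, so a zero would force $\sin t=c=\cos t=0$.
\end{proof}

\begin{proposition}\label{prop:grading}
For $b_i$ sufficiently close to $a_i$, the diagram \eqref{eq:diagram} with basepoints $w$ and $z$ represents $K=-T$, and
$$2A_F(\x)=sl_\Q(T)+1.$$
\end{proposition}

\begin{proof}
The field $v$ is tangent to the disks $a_i\times[\pi,2\pi]$ and $a_i\times[0,\pi]$. They are therefore the ascending disks of the index one points and the descending disks of the index two points. Their boundaries become the curves \eqref{eq:diagram} once we move each $\partial(a_i\times[\pi,2\pi])$ to $\alpha_i$. Taking $b_i$ to be a generic push-off through the saddle $p_i$, we can do this by an arbitrarily small isotopy of $\Sigma$ that fixes the points $(p_i,\pi)$ and is supported near the curves. In a fixed collar of $\Sigma$ in $U_\alpha$, add to $v$ the field tangent to the levels of $f$ that generates this isotopy. The result is a gradient-like field $v'$ inducing the diagram \eqref{eq:diagram}. It is as $C^0$-close to $v$ as we wish, and it equals $v$ on $T$, on $D_0$ and on each $\gamma_i$. In particular, the diagram represents $K$.

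By compactness, Lemma~\ref{lem:segment} remains true with $v'$ in place of $v$. The field $v'+\psi R$ differs from $v'$ only in the balls $D_i$, which surround the flow lines through $w$ and the points of $\x$. So we may take $u_\x=v'+\psi R$. Lemmas~\ref{lem:segment} and~\ref{lem:adapted} give
$$e(u_\x,F)=e(R,F)=q\cdot sl_\Q(T).$$
The local model used around $\gamma_w$ is the same for all $(Y,\xi,T)$. Indeed, it is given by \eqref{eq:fields} with $h=1-|p|^2$, and the choice of $\psi$ does not matter because the conditions on $\psi$ are convex. Hence \eqref{eq:alex} reads
$$2A_F(\x)=sl_\Q(T)+2\kappa$$
with a universal constant $\kappa$.

To find $\kappa$, take the open book of the standard $S^3$ whose page is a disk. Then $T$ is transversely isotopic to the binding, an unknot with $sl_\Q=-1$. The diagram has genus zero and one generator. Stabilizing it changes $u_\x$ only in a ball disjoint from $T$, and yields the standard genus one diagram of the unknot. So $A_F(\x)=0$, and $2\kappa=1$.
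\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ from Lemma~\ref{lem:pushoff} and put it in the form \eqref{eq:braid}. By Theorem~\ref{thm:hkm}, the generator $\x$ represents $c(\xi)$. Proposition~\ref{prop:grading} and Lemma~\ref{lem:generator} now give
\[
tb_\Q(L)+rot_\Q(L;F)=sl_\Q(T)=2A_F(\x)-1\leq2\tau^*_{c(\xi)}(Y,K,F)-1.\qedhere
\]
\end{proof}

\section{An example - cores in lens spaces}\label{sec:example}

We illustrate the normalization with a knot that is not null-homologous. Let $(Y,\xi)$ be a lens space of order $m$, obtained as the quotient of the standard $S^3\subset\mathbb{C}^2$ by a free diagonal action of $\Z/m\Z$. Let $T$ be the image of the circle $\{z_2=0\}$. It has order $m$, and the disk $\{z_2\in[0,1]\}$ projects to a rational Seifert surface. The relative Euler number can be computed on this disk in $S^3$, so $sl_\Q(T)=-1/m$. Proposition~\ref{prop:grading} gives
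$$A_F(\x)=\frac12-\frac1{2m}.$$
This agrees with the top Alexander grading $\frac12-\frac{\chi(F)}{2m}$ of the knot Floer homology of $K$, given by Ni's genus formula \cite{n}. Since $\xi$ is Stein fillable, $c(\xi)\neq0$ \cite{OSzContact}. As $\tau^*_{c(\xi)}$ cannot exceed the top grading, the inequality of Lemma~\ref{lem:generator} is an equality in this case.

\begin{thebibliography}{99}

\bibitem{ac} A. Alfieri and A. Cavallo, \emph{Holomorphic curves in Stein domains and the tau-invariant.} arXiv:2310.08657.

\bibitem{be} K. Baker and J. Etnyre, \emph{Rational linking and contact geometry.} Perspectives in analysis, geometry, and topology, 19--37, Progr. Math. 296, Birkh\"auser/Springer, New York, 2012.

\bibitem{bev} K. Baker, J. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids.} J. Differential Geom. 90 (2012), 1--80.

\bibitem{bvv} J. Baldwin, D. S. Vela-Vick and V. V\'ertesi, \emph{On the equivalence of Legendrian and transverse invariants in knot Floer homology.} Geom. Topol. 17 (2013), 925--974.

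\bibitem{b} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff.} Ast\'erisque 107--108 (1983), 87--161.

\bibitem{c} A. Cavallo, \emph{An invariant of Legendrian and transverse links from open book decompositions of contact 3-manifolds.} arXiv:1711.09508.

\bibitem{ch} R. Chatterjee, \emph{Transverse links, open books and overtwisted manifolds.} arXiv:2108.07764.

\bibitem{e} Y. Eliashberg, \emph{Legendrian and transversal knots in tight contact 3-manifolds.} Topological methods in modern mathematics, 171--193, Publish or Perish, Houston, 1993.

\bibitem{g} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures.} Proceedings of the ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem{h} M. Hedden, \emph{An Ozsv\'ath-Szab\'o Floer homology invariant of knots in a contact manifold.} Adv. Math. 219 (2008), 89--117.

\bibitem{hl} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology.} Quantum Topol. 15 (2024), 229--336.

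\bibitem{hkm} K. Honda, W. Kazez and G. Mati\'c, \emph{On the contact class in Heegaard Floer homology.} J. Differential Geom. 83 (2009), 289--311.

\bibitem{hr} Y. Huang and V. G. B. Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields.} arXiv:1112.0290.

\bibitem{lw} Y. Li and Z. Wu, \emph{A bound for rational Thurston-Bennequin invariants.} arXiv:1705.09440.

\bibitem{lwz} Z. Li, S. Wan and H. Zhou, \emph{Surgeries on knots and tight contact structures.} arXiv:2510.05294.

\bibitem{loss} P. Lisca, P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds.} J. Eur. Math. Soc. 11 (2009), 1307--1363.

\bibitem{n} Y. Ni, \emph{Link Floer homology detects the Thurston norm.} Geom. Topol. 13 (2009), 2991--3019.

\bibitem{ost} P. Ozsv\'ath and A. Stipsicz, \emph{Contact surgeries and the transverse invariant in knot Floer homology.} J. Inst. Math. Jussieu 9 (2010), 601--632.

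\bibitem{OSzContact} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures.} Duke Math. J. 129 (2005), 39--61.

\bibitem{OSzRational} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries.} Algebr. Geom. Topol. 11 (2011), 1--68.

\bibitem{p} O. Plamenevskaya, \emph{Bounds for the Thurston-Bennequin number from Floer homology.} Algebr. Geom. Topol. 4 (2004), 399--406.

\bibitem{r} K. Raoux, \emph{$\tau$-invariants for knots in rational homology spheres.} Algebr. Geom. Topol. 20 (2020); arXiv:1611.09415.

\end{thebibliography}
\end{document}
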